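\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\nee}{\overline{e}}

\title{Exact minimum number of edges in odd cycles at every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grzesik, Hu and Volec found the minimum number of edges that occur in $C_{2k+1}$ in a graph with $n$ vertices and $\lfloor n^2/4\rfloor+1$ edges, for $k\ge2$ fixed and $n$ large. For $k\ge3$, we determine this minimum exactly for every number of edges $e>n^2/4$, and we describe the extremal graphs. The result holds for all $n$ above an absolute constant and all $k\le(n+2)/4$, which is the whole range in which $\lfloor n^2/4\rfloor+1$ edges force a copy of $C_{2k+1}$. It settles a conjecture of F\"uredi and Maleki: the conjecture is true for $e\le\binom{n-4k+1}2+4k^2$, and needs a correction for denser graphs. For pentagons, we determine the exact minimum whenever $n^2/4<e\le\binom n2-c_0n$, where $c_0$ is an absolute constant. Here the answer involves a new family of graphs, which interpolates between the two known constructions. The proofs do not use a computer.
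\end{abstract}

\section{Introduction}

By Mantel's theorem, an $n$-vertex graph with more than $n^2/4$ edges contains a triangle. If $n\ge4k-2$, it contains a cycle $C_{2k+1}$ as well. Erd\H{o}s, Faudree and Rousseau~\cite{EFR} asked how many of its edges must occur in such cycles, and conjectured that for fixed $k\ge2$ the answer is $2n^2/9-O(n)$. This value comes from the following construction with $s\approx n/3$. As usual, $\ex(s,C_{2k+1})$ is the largest size of a $C_{2k+1}$-free graph on $s$ vertices.

\begin{construction}\label{con:block}
Take a $C_{2k+1}$-free graph with $s$ vertices and $\ex(s,C_{2k+1})$ edges, and identify one of its vertices with a vertex of $K_{n-s+1}$.
\end{construction}

F\"uredi and Maleki~\cite{FM2} disproved the conjecture for $k=2$. They also solved the problem asymptotically for graphs with $\lambda n^2$ edges, where $k\ge2$ and $1/4<\lambda<1/2$ are fixed; see the accounts in~\cite{FM1,GHV}. Grzesik, Hu and Volec~\cite{GHV} used flag algebras to treat graphs with exactly $\lfloor n^2/4\rfloor+1$ edges. For fixed $k\ge3$ and large $n$, they proved that Construction~\ref{con:block} is optimal. For pentagons, they proved that the minimum is $(2+\sqrt2+o(1))n^2/16$, and expressed its exact value by an integer quadratic program.

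For triangles, the exact minimum was found for every number of edges and large $n$ by Gruslys and Letzter~\cite{GL}. For odd cycles of length at least seven, F\"uredi and Maleki proposed the following description of the extremal graphs. The case $e=\lfloor n^2/4\rfloor+1$ is the one proved in~\cite{GHV}.

\begin{conj}[F\"uredi--Maleki~\cite{FM1}]\label{conj}
Let $k\ge3$, $n>n_k$ and $e>n^2/4$. A graph with $n$ vertices and $e$ edges that minimizes the number of edges in copies of $C_{2k+1}$ is connected and has two blocks, one complete bipartite and the other almost complete.
\end{conj}

Our main result solves the problem for every $e$. Moreover, $k$ does not have to be fixed.

\begin{theorem}\label{thm:long}
There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$, $3\le k\le(n+2)/4$ and $n^2/4<e\le\binom n2$, and let $s\le n$ be the largest integer such that
\[\ex(s,C_{2k+1})+\binom{n-s+1}2\ge e.\]
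Among graphs with $n$ vertices and $e$ edges, the minimum number of edges that occur in $C_{2k+1}$ is
\[e-\ex(s,C_{2k+1}).\]
In every graph attaining the minimum, these edges form a block on $n-s+1$ vertices, and contracting this block leaves a $C_{2k+1}$-free graph with $s$ vertices and $\ex(s,C_{2k+1})$ edges.
\end{theorem}

By the choice of $s$, the large block has more than $\binom{n-s}2$ edges. For $s\ge4k$, the only extremal $C_{2k+1}$-free graph is complete bipartite~\cite{FG}. Hence Conjecture~\ref{conj} is true for $e\le\binom{n-4k+1}2+4k^2$. It does not hold for all $e$: if $e=\binom{n-2}2+3$, then the small block is a triangle.

For pentagons we need a larger family of graphs.

\begin{construction}\label{con:five}
Call a triple of integers $(x,y,t)$ \emph{admissible} if $x,y\ge1$, $x+y\le n$ and $0\le t\le\min\{y,n-x-y+1\}$. Take a complete bipartite graph with parts $X$ and $Y$ of sizes $x$ and $y$, and a clique $K$ on $n-x-y+1$ vertices that meets it in a single vertex $v\in X$. If $t\ge1$, choose $t$-element sets $T\subseteq Y$ and $Z\subseteq K$ with $v\in Z$, delete the edges inside $Z$, and join $T$ completely to $Z$.
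\end{construction}

This graph has $xy+\binom t2+\binom{n-x-y+1}2$ edges. If $t\ge1$, then every odd cycle has an edge inside $K\setminus Z$, so every pentagon has four vertices in $K$ and the fifth in $K\cup T$. Thus at least $xy-t$ edges occur in no pentagon, and this is clear for $t=0$ too. The case $t=0$ has the two-block shape of Construction~\ref{con:block}, while $t=y$ gives the counterexample of F\"uredi and Maleki.

\begin{theorem}\label{thm:five}
There is an absolute constant $c_0$ such that for $n^2/4<e\le\binom n2-c_0n$, the minimum number of edges that occur in $C_5$ in a graph with $n$ vertices and $e$ edges is
\[e-\max\left\{xy-t:\ (x,y,t)\text{ is admissible},\ xy+\binom t2+\binom{n-x-y+1}2\ge e\right\}.\]
\end{theorem}

In Section~\ref{sec:remarks} we show that the intermediate values of $t$ are needed, and that the upper bound on $e$ cannot be omitted. In both theorems the stated value is attained by deleting surplus edges from the construction, so only the lower bounds and the structure have to be proved.

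From~\cite{GHV} we take the red/blue coloring and the general plan: first prove stability, with a separate argument for nearly bipartite graphs, and then deduce the exact result. Our stability proof replaces flag algebras by the deletion and duplication of vertices, which is related in spirit to the symmetrization of~\cite{FM1}. The exact steps rest on three inequalities valid for graphs of every order, Lemmas~\ref{lem:nonedges}, \ref{lem:T} and~\ref{lem:ear}.

Section~\ref{sec:prelim} contains notation and tools, and Section~\ref{sec:stab} the stability results. Theorems~\ref{thm:five} and~\ref{thm:long} are proved in Sections~\ref{sec:five} and~\ref{sec:long}. Section~\ref{sec:remarks} discusses what remains open.

\section{Notation and preliminaries}\label{sec:prelim}

Throughout, $\ell=2k+1\ge5$. An edge of $G$ is \emph{red} if it occurs in a $C_\ell$, and \emph{blue} otherwise. Subgraphs inherit the colors of $G$. For a graph or vertex set $X$, we write $e(X)$, $b(X)$ and $\nee(X)$ for its numbers of edges, blue edges and non-adjacent pairs. The number of edges between disjoint sets $X$ and $Y$ is $e(X,Y)$. The set of neighbors of $v$ in $X$ is $N_X(v)$, and $d_X(v)=|N_X(v)|$.

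\subsection{Known results}

Put $f(m)=\ex(m,C_\ell)$. This function is known from the work of Bondy, Woodall and Bollob\'as; see F\"uredi and Gunderson~\cite{FG}. We have
\begin{equation}\label{eq:f}
f(m)=\begin{cases}\binom m2&\text{if }m\le2k,\\ \binom{2k}2+\binom{m-2k+1}2&\text{if }2k\le m\le4k-1,\\ \lfloor m^2/4\rfloor&\text{if }m\ge4k-2.\end{cases}
\end{equation}
Clearly $f(m)\ge\lfloor m^2/4\rfloor$. Gluing two graphs at a vertex shows that $f(m)+f(m')\le f(m+m'-1)$ for $m,m'\ge1$. In particular, $f$ is strictly increasing on the positive integers.

We use the following classical theorems.
\begin{itemize}
\item A graph on $p\ge3$ vertices with minimum degree at least $p/2$ is $K_{p/2,p/2}$ or has cycles of all lengths from $3$ to $p$ (Bondy~\cite{Bondy}). If the minimum degree exceeds $p/2$, then any two vertices are the ends of a Hamilton path (Ore~\cite{Ore}).
\item A graph on $p\ge2\nu+1$ vertices with no matching of size $\nu+1$ has at most $\max\{\binom{2\nu+1}2,\binom\nu2+\nu(p-\nu)\}$ edges (Erd\H{o}s and Gallai~\cite{EG}).
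\item A $C_5$-free graph with $p$ vertices and $(1/4-o(1))p^2$ edges differs from a complete balanced bipartite graph in $o(p^2)$ pairs (Erd\H{o}s and Simonovits~\cite{Sim}).
\item If $A$ and $B$ are non-empty subsets of a finite abelian group and $J$ is the stabilizer of $A+B$, then $|A+B|\ge|A+J|+|B+J|-|J|$ (Kneser~\cite{Kneser}).
\end{itemize}
We also use the regularity lemma for two colors~\cite{KS} and the resulting removal lemma: if a fixed colored graph $F$ has $o(n^{|V(F)|})$ homomorphisms to a colored $n$-vertex graph, then all of them can be destroyed by deleting $o(n^2)$ edges.

Finally, let $J$ be a largest independent set of a triangle-free graph $F$ on $p$ vertices. All degrees are at most $|J|$, and summing them outside $J$ gives
\begin{equation}\label{eq:mantel}
e(F)+e(F-J)\le|J|(p-|J|).
\end{equation}

\subsection{Two counting lemmas}

The first lemma says that a single copy of $C_\ell$ forces at least as many non-edges as blue edges.

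\begin{lem}\label{lem:nonedges}
Let $F$ be a red/blue-colored graph on $m$ vertices in which no blue edge occurs in a $C_\ell$. If $F$ contains a $C_\ell$, then $e(F)+b(F)\le\binom m2$. Consequently, $e(F)+b(F)\le2f(m)$ whether or not $F$ contains a $C_\ell$.
\end{lem}

\begin{proof}
Let $F$ be a smallest counterexample to the first statement, so $b(F)>\nee(F)$. Identify the vertices of an $\ell$-cycle $C$, in order, with $\ZZ_\ell$. If $\{i,j\}$ is a blue chord, then $\{i+1,j+1\}$ is a non-edge, as otherwise the two chords lie on a common $\ell$-cycle. Hence $b(V(C))\le\nee(V(C))$, and $X=V(F)\setminus V(C)$ is non-empty. Put $p=|X|$.

For $x\in X$, let $A_x$ and $B_x$ be the sets of its neighbors and its blue neighbors on $C$, and put $\delta_x=\ell-|A_x|-|B_x|$. We obtain a contradiction by proving
\begin{equation}\label{eq:delta}
\sum_{x\in X}\delta_x\ge b(X).
\end{equation}
Both $B_x+2$ and $B_x-2$ are disjoint from $A_x$, so $\delta_x\ge0$. If $\delta_x=0$, then $B_x+4=B_x$. Since $\ell$ is odd, this forces $B_x=\emptyset$ and $A_x=\ZZ_\ell$. Similarly, if $xy$ is a blue edge in $X$, then $A_x+3$ is disjoint from $A_y$, and so
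\begin{equation}\label{eq:pair}
|A_x|+|A_y|\le\ell.
\end{equation}

By minimality, each $x\in X$ has more blue neighbors than non-neighbors in $F$. Within $X$, the difference is therefore at least $\delta_x+1$. Hence $x$ has a blue neighbor in $X$, and $2d_X(x)\ge p+\delta_x$. Also $b(X)>\nee(X)$, so $F[X]$ is $C_\ell$-free by minimality. By~\eqref{eq:pair}, some $\delta_x$ is positive, so $F[X]\ne K_{p/2,p/2}$. Bondy's theorem now gives $p<\ell$. As $\delta_x\le p-2$, every $A_x$ is non-empty. Using~\eqref{eq:pair} again, we get $\delta_x\ge1$ and $d_X(x)\ge(p+1)/2$ for all $x\in X$.

If all the sets $B_x$ are empty, then $\delta_x+\delta_y\ge\ell$ for each blue edge $xy$ in $X$. Summing gives $(p-1)\sum\delta_x\ge\ell\,b(X)$, and~\eqref{eq:delta} follows.

Now suppose $B_x\ne\emptyset$, and let $y\in X\setminus\{x\}$. Let $\Lambda\subseteq\{1,\dots,p-1\}$ be the set of lengths of $x$--$y$ paths in $F[X]$. By the degree bound, $F[X]-x$ has a Hamilton path starting at $y$. Different neighbors of $x$ on it give different elements of $\Lambda$. By symmetry, $|\Lambda|\ge\max\{d_X(x),d_X(y)\}$; in particular, $\Lambda$ contains two consecutive integers. The set $B_x+\Lambda+2$ is disjoint from $A_y$, so its stabilizer $J$ is a proper subgroup of $\ZZ_\ell$, and $\Lambda$ meets at least two cosets of $J$. Kneser's theorem yields $|B_x+\Lambda|\ge|B_x|+|\Lambda|/2$, whence
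\[|B_x|+|A_y|\le\ell-|\Lambda|/2.\]
If $B_y=\emptyset$, this gives $\delta_y\ge1+d_X(y)/2$. If $B_y\ne\emptyset$, adding the symmetric inequality gives $\delta_x+\delta_y\ge(d_X(x)+d_X(y))/2$. If at least two sets $B_x$ are non-empty, these bounds imply $\sum\delta_x\ge e(X)$. If only one is, then the first bound alone implies this, since $d_X(x)/2\le p-1$. So~\eqref{eq:delta} holds.
\end{proof}

\begin{lem}\label{lem:T}
Let $H$ and $T$ be disjoint vertex sets in a graph, and put $t=|T|$ and $t_v=t-d_T(v)$ for $v\in T$. Suppose that adjacent vertices of $T$ have no common neighbor in $H$, and that for each $v\in T$, every $u\in N_H(v)$ has at least $d_H(v)-1$ non-neighbors in $H\setminus\{u\}$. Then
\[e(T)+e(T,H)-\nee(H)\le\binom{t+1}2-\sum_{v\in T}\frac{(d_H(v)-t_v)(d_H(v)-t_v-1)}{2t_v}\le\binom{t+1}2.\]
\end{lem}

\begin{proof}
If $u\in N_H(v)$, then $d_T(u)\le t_v$. Hence
\[2\nee(H)\ge\sum_{u\in H}\sum_{v\in N_T(u)}\frac{d_H(v)-1}{d_T(u)}\ge\sum_{v\in T}\frac{d_H(v)(d_H(v)-1)}{t_v}.\]
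Now use the identities $d-\frac{d(d-1)}{2\tau}=\frac{\tau+1}2-\frac{(d-\tau)(d-\tau-1)}{2\tau}$ and $\sum_v\frac{t_v+1}2=\binom{t+1}2-e(T)$.
\end{proof}

\section{Stability of Constructions~\ref{con:block} and~\ref{con:five}}\label{sec:stab}

If one of our theorems fails, then it fails along a sequence with $n\to\infty$. So from now on we consider a sequence of graphs $G$, each with $n$ vertices and $e>n^2/4$ edges, and with the largest possible number $b=b(G)$ of blue edges. The parameter $k\le(n+2)/4$ may depend on $n$. Asymptotic notation refers to this sequence, and we pass to subsequences so that all bounded ratios under consideration converge. Put $\lambda=\lim e/n^2$. Two graphs are \emph{close} if they differ in $o(n^2)$ pairs. Construction~\ref{con:block} shows that $b=\Omega(n^2)$ if $\lambda<1/2$.

\subsection{Cycles of sublinear length}

In this subsection $k=o(n)$.

\begin{obs}\label{obs}
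If two vertices $u,v$ are joined by $\Omega(n^2)$ paths of length three, then they are joined by a path of every odd length from $3$ to $\ell$ that avoids any given bounded set of other vertices.
\end{obs}

Indeed, there are $\Omega(n^2)$ edges between two disjoint subsets of $N(u)$ and $N(v)$, and they contain a path of linear length.

Let $q=\min\{\ell,7\}$. Call a colored graph \emph{tame} if no blue edge lies on a closed walk of length $q$. In a tame graph, no end of a blue edge lies in a triangle. If $q=7$, then no neighbor of such a vertex does either. Deleting and duplicating vertices preserve tameness. For a graph or vertex set $X$, put $\sigma(X)=e(X)-|X|^2/4$, where $|X|$ is the number of vertices.

\begin{lem}\label{lem:tame}
By deleting $o(n^2)$ edges, and then deleting or duplicating $o(n)$ vertices, we can turn $G$ into a tame graph $G_1$ with $\sigma(G_1)>0$.
\end{lem}

\begin{proof}
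Let $H$ be a minimal vertex set maximizing $\sigma$, and put $h=|H|\ge3$. We first show that $\sigma(H)=\Omega(n^2)$. Suppose not. Then $\lambda=1/4$, so $b=\Omega(n^2)$. Comparing $H$ with the sets obtained by adding one vertex or removing at most two, we see that $d_H(v)\le h/2$ for $v\notin H$, that $d_H(v)\ge h/2$ for $v\in H$, and that $d_H(u)+d_H(v)>h$ for each edge $uv$ in $H$. So any two vertices of $H$ have a common neighbor. If $j$ vertices have fewer than two neighbors in $H$, then
\[0<\sigma(G)=\sigma(H)+\sigma(V(G)\setminus H)-\sum_{v\notin H}\Bigl(\frac h2-d_H(v)\Bigr)\le2\sigma(H)-\frac{jh}6.\]
Since $h\ge2\sqrt{\sigma(H)}$, we get $j=o(n)$. Hence there is a blue edge $xy$ that lies in $\Omega(n^2)$ blue $4$-cycles and satisfies $d_H(x),d_H(y)\ge2$. Choose $u\in N_H(x)\setminus\{y\}$ and $u'\in N_H(y)\setminus\{x\}$. Either $x$ and $y$ have a common neighbor, or a common neighbor of $u$ and $u'$ completes an $x$--$y$ path of length four. By Observation~\ref{obs}, applied to the blue graph, a blue path closes this even path to a $C_\ell$. This is a contradiction.

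There are only $o(n^q)$ closed walks of length $q$ starting with a blue edge. Otherwise some path on $q-2$ vertices starting with a blue edge would extend to $\Omega(n^2)$ cycles of length $q$, and hence to a $C_\ell$ by Observation~\ref{obs}. By the removal lemma, we can delete at most $\gamma n^2$ edges to obtain a tame graph $G'$, where $n^{-1/2}\le\gamma=o(1)$.

A random subset of $H$ of size $\lceil\gamma^{1/3}h\rceil$ has expected $\sigma$-value $\Omega(\gamma^{2/3}n^2)$ in $G'$. So there is a set $Y$ of size $o(n)$ with $\sigma(G'[Y])>\gamma n^2$. Let $G^+$ and $G^-$ arise from $G'$ by duplicating and by deleting all vertices of $Y$, respectively. Then
\[\sigma(G^+)+\sigma(G^-)=2\sigma(G')+2\sigma(G'[Y])>0,\]
and one of the two graphs is as required.
\end{proof}

Let $S$ be the set of ends of blue edges of $G_1$. As long as possible, delete a vertex outside $S$ whose degree is at most half of the current order. Call the final graph $G^*$, its order $n^*$, and put $R=V(G^*)\setminus S$. No step decreases $\lceil\sigma\rceil$. So $\sigma(G^*)>0$, and all vertices of $R$ have degree greater than $n^*/2$.

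We claim that $|R|>|S|$. Take a maximal matching between $S$ and $R$, and delete its pairs one by one. The two vertices of a pair have no common neighbor, so $\sigma$ stays positive. We are left with sets $S'\subseteq S$ and $R'\subseteq R$ with no edges between them, and with at most $|S'|^2/4+|R'|^2/2$ edges. If $|S'|\ge|R'|$, this is at most $(|S'|+|R'|)^2/4$, a contradiction.

Put $\xi=\lim|S|/n\le1/2$ and $\pi=\lim(n-n^*)/n$. We have $e\le e(G^*)+(n^2-n^{*2})/4+o(n^2)$ and $|R|\ge n^*/2$. With edges on the right counted in $G^*$, it follows that
\begin{equation}\label{eq:star}
b\le b(S)+o(n^2),\qquad e\le\Bigl(\frac{(1-\xi)^2}2-\frac{\pi^2}4+o(1)\Bigr)n^2+e(S)+e(S,R)-\nee(R).
\end{equation}
If $\pi=0$, then $G^*$ and $G$ differ only in $o(n)$ vertices and $o(n^2)$ edges.

\subsection{Odd cycles of length at least seven}

Put $g(m)=f(m)+\binom{n-m+1}2$, and let $s$ be as in Theorem~\ref{thm:long}. Then $s<n$, and
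\begin{equation}\label{eq:s}
b\ge f(s),\qquad g(s)\ge e>g(m)\quad\text{for }s<m\le n.
\end{equation}
A \emph{near-clique} is a set $H$ of vertices, each adjacent to all but $o(n)$ vertices of $H$.

\begin{prop}\label{prop:long}
If $k\ge3$, then $G$ has a near-clique of size $n-s+o(n)$, and one of the following holds:
\begin{itemize}
\item[(a)] $k=o(n)$ and $s\le n/3+o(n)$;
\item[(b)] $k=\Omega(n)$ and $s\le n/2-\Omega(n)$;
\item[(c)] $\ell$ and $s$ are both $n/2+o(n)$, and $G$ is close to the disjoint union of two cliques of size $n/2+o(n)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\kappa=\lim\ell/n\le1/2$ and $\mu=\lim s/n$. Define $\varphi(x)=\lim f(\lfloor xn\rfloor)/n^2$ and $\Phi(x)=\varphi(x)+(1-x)^2/2$. By~\eqref{eq:f}, the function $\varphi$ equals $x^2/2$ on $[0,\kappa]$, equals $\kappa^2/2+(x-\kappa)^2/2$ on $[\kappa,2\kappa]$, and equals $x^2/4$ on $[2\kappa,1]$. So $\Phi$ is strictly decreasing on $[0,1/2]$ and strictly convex on $[1/2,1]$. Also $\Phi(1/2)\le\Phi(1)=1/4$, with equality only if $\kappa=1/2$. Thus $\Phi<1/4$ on $(1/2,1)$.

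By~\eqref{eq:s}, $\Phi(\mu)=\lambda\ge1/4$. Since $n\ge4k-2$, formula~\eqref{eq:f} gives
\begin{equation}\label{eq:top}
f(n-j)\le f(n)-jn/3\qquad\text{for }0\le j=o(n).
\end{equation}
Hence $\mu=1$ would imply $g(s)\le f(n)<e$. Therefore $\mu\le1/2$, and $\mu\le1/3$ if $\kappa=0$.

Suppose that $\kappa=0$. In $G^*$, every vertex of $R$ has a neighbor in $R$, and so lies in a triangle. Hence $e(S,R)=0$. Also $e(S)\le|S|^2/4$. The first inequality in~\eqref{eq:star} gives $\mu\le\xi\le1/2$. The second then gives $\xi=\mu$, $\pi=0$ and $\nee(R)=o(n^2)$. Removing $o(n)$ vertices from $R$ leaves the required near-clique, and (a) holds.

Now let $\kappa>0$. We use \L uczak's method of connected matchings~\cite{Luczak}. Fix $0<\eps\ll\gamma$, and take a partition that is $\eps$-regular in both colors. In the reduced graph, join two clusters if they form a regular pair with density at least $\gamma$ in some color. Call a component of the reduced graph \emph{large} if it is not bipartite and has a matching whose clusters contain at least $\ell+\gamma n$ vertices.

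No edge of a large component has blue density at least $\gamma$. Otherwise, take a closed walk of bounded odd length that traverses this edge and then all edges of the matching. Lift it to a cycle of $G$ that consists of typical vertices and starts with a blue edge. In a regular pair, two typical vertices on opposite sides are joined by a path of any odd length between $3$ and $1-\gamma$ times the order of the pair, avoiding a given bounded set of vertices (see~\cite{BS}). Inserting such paths at the edges of the matching gives a $C_\ell$ with a blue edge, which is impossible.

Let $R$ be the union of the clusters in large components, and $S=V(G)\setminus R$. Any other component that covers $yn$ vertices accounts for at most $(\psi+O(\gamma y))n^2$ edges of $G$. Here $\psi=y^2/4$ if the component is bipartite. Otherwise, $\psi=y^2/2$ for $y\le\kappa$, and $\psi=\max\{\kappa^2/2,\kappa y/2-\kappa^2/8\}$ for $y>\kappa$ by the Erd\H{o}s--Gallai theorem. In all cases $\psi\le\varphi(y)$. Let $\gamma$ tend to zero slowly, and put $\xi=\lim|S|/n$. As $\varphi$ is superadditive,
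\[e(S,R)=o(n^2),\qquad b-o(n^2)\le e(S)\le(\varphi(\xi)+o(1))n^2.\]
Hence $\xi\ge\mu$ and $\Phi(\xi)\ge\Phi(\mu)$, so $\xi=\mu$ or $\xi=1$. If $\xi=\mu$, then $\nee(R)=o(n^2)$. This gives (b) if $\mu<1/2$. If $\mu=1/2$, then $\kappa=1/2$ and $e(S)=n^2/8+o(n^2)$, which gives (c).

Suppose that $\xi=1$, so $\lambda=1/4$. Each component has $\psi/y\le1/4$. This ratio approaches $1/4$ only for a bipartite component with $y\to1$, or when $\kappa=1/2$ and $y\to1/2$. So either (c) holds, or $G$ is close to a complete balanced bipartite graph.

In the latter case, repeatedly delete vertices of degree less than $0.4$ times the current order. Every vertex set $X$ has $\sigma(X)\le o(n^2)$, so only $o(n)$ vertices are deleted. The remaining graph has positive $\sigma$ and is therefore not bipartite. It contains disjoint sets $A,B$ of size $n/2-o(n)$ such that each vertex of one is adjacent to all but $o(n)$ vertices of the other. Every remaining vertex has at least $n/10$ neighbors in $A$ or in $B$. Hence the two ends of some edge both have $n/10$ neighbors in the same set, say $B$. This gives a path of length three with both ends in $B$. It extends greedily to a $C_\ell$ through any $A$--$B$ edge disjoint from it. Thus $b=o(n^2)$, a contradiction.
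\end{proof}

\subsection{The pentagon case}

\begin{prop}\label{prop:five}
Let $k=2$ and $\bigl(\binom n2-e\bigr)/n\to\infty$. There are a partition $V(G)=H\cup W$, with $h=|H|$ and $w=|W|\to\infty$, and disjoint sets $A_0,B_0\subseteq W$ such that
\begin{itemize}
\item[(i)] $d_H(v)\ge0.54h$ for $v\in H$, and $d_H(v)\le0.56h$ for $v\in W$;
\item[(ii)] $|A_0|+|B_0|=w-o(w)$, and both $|A_0|$ and $|B_0|$ lie between $w/3$ and $0.415h$;
\item[(iii)] each vertex of $A_0$ has blue edges to all but $o(w)$ vertices of $B_0$, and vice versa.
\end{itemize}
\end{prop}

\begin{proof}
First let $\lambda<1/2$. We work in $G^*$. Let $T$ be the set of vertices of $S$ with a neighbor in $R$. Any two vertices of $R$ have a common neighbor, so $T$ spans no blue edge. Let $F$ be $G^*[S]$ without the edges inside $T$, and let $J$ be a largest independent set of $F$. Put $\beta=\lim|J|/n$ and $\alpha=\xi-\beta$. No vertex of $S$ lies in a triangle, so~\eqref{eq:mantel} applies to $F$, and Lemma~\ref{lem:T} applies to $R$ and $T$. Since $|T|\le|J|$, we obtain from~\eqref{eq:star} that $b\le(\alpha\beta+o(1))n^2$ and
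\begin{equation}\label{eq:opt}
\lambda+\frac{\pi^2}4\le\alpha\beta+\frac{\beta^2}2+\frac{(1-\alpha-\beta)^2}2=\frac{1+(\delta-\alpha)^2-2\alpha^2}4,
\end{equation}
where $\delta=1-\alpha-2\beta$. As $\xi\le1/2$, we have $\delta\ge\alpha$. Thus
\begin{equation}\label{eq:feas}
1-\alpha-2\beta\ge D(\alpha):=\alpha+\sqrt{2\alpha^2+4\lambda-1}.
\end{equation}
Conversely, for any non-negative solution $(\alpha',\beta')$ of~\eqref{eq:feas}, Construction~\ref{con:five} with $t=y$ shows that $b\ge(\alpha'\beta'-o(1))n^2$. So $(\alpha,\beta)$ maximizes $\alpha\beta$ subject to~\eqref{eq:feas}. Hence $\alpha,\beta>0$, equality holds in~\eqref{eq:feas}, and $\beta=\alpha(1+D'(\alpha))/2$. Since $1<D'(\alpha)\le1+\sqrt2$, we get
\begin{equation}\label{eq:sizes}
\alpha<\beta\le(1+1/\sqrt2)\alpha,\qquad\delta\ge(1+\sqrt2)\alpha\ge\sqrt2\,\beta.
\end{equation}

It follows that $\pi=0$, and that all estimates used for $b$ and for~\eqref{eq:opt} are tight up to $o(n^2)$. By~\eqref{eq:mantel}, almost all pairs between $J$ and $S\setminus J$ are blue edges. Next, $|T|=\beta n+o(n)$ and $\alpha<\beta$, so $T$ and $J$ differ in $o(n)$ vertices. Some vertex of $S\setminus J$ is adjacent to almost all of $T$, so $e(T)=o(n^2)$. Tightness in Lemma~\ref{lem:T} now shows that $d_R(v)=\beta n+o(n)$ for almost all $v\in T$, and that $\nee(R)=\beta^2n^2/2+o(n^2)$. The independent set $N_R(v)$ of one such vertex accounts for almost all non-edges of $R$.

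By~\eqref{eq:sizes}, $\beta/(\beta+\delta)\le\sqrt2-1<0.415$. So all but $o(n)$ vertices of $R$ have at least $0.58|R|$ neighbors in $R$, and all but $o(n)$ vertices of $S$ have at most $0.42|R|$. Let $H$ be the set of vertices of $G$ with at least $0.55|R|$ neighbors in $R\cap V(G)$. It differs from $R$ in $o(n)$ vertices, and satisfies (i). Removing $o(n)$ vertices from $S\setminus J$ and $J$ gives $A_0$ and $B_0$.

Now let $\lambda=1/2$, and put $z=\bigl(\binom n2-e\bigr)/n$. Let $H$ be the set of vertices of degree at least $0.55n$. Then $w=o(n)$ and (i) holds. Let $\eps\to0$ so slowly that there are edges between any two sets of size $\eps n/2$. Let $N$ be the set of vertices of $W$ with at least $\eps n$ neighbors in $H$, and put $j=w-|N|$. Any two vertices of $H\cup N$ are joined through $H$ by paths of lengths three and four. So $H\cup N$ spans no blue edge, and each other vertex sends at most one blue edge to it. Hence $b\le f(j)+j$.

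Counting non-edges gives $z\ge(1-o(1))(j+0.44|N|)$. Construction~\ref{con:block} with $s=\lfloor z\rfloor$ gives $b\ge(1/4-o(1))z^2$. Therefore $j\to\infty$, $|N|=o(j)$, and $b(W)\ge(1/4-o(1))w^2$. The Erd\H{o}s--Simonovits theorem, applied to the blue graph on $W$, yields $A_0$ and $B_0$.
\end{proof}

\section{Exact result for pentagons}\label{sec:five}

If Theorem~\ref{thm:five} is false, then it fails along a sequence to which Proposition~\ref{prop:five} applies. It is enough to find an admissible triple with
\begin{equation}\label{eq:goal}
b\le xy-t,\qquad e\le xy+\binom t2+\binom{n-x-y+1}2.
\end{equation}

Let $A$ be the set of vertices of $W$ with at least $w/400$ neighbors in $B_0$, and $B$ the set of those with at least $w/400$ neighbors in $A_0$. Put $Q=W\setminus(A\cup B)$. Then $A_0\subseteq A$, $B_0\subseteq B$ and $|Q|=o(w)$. Each vertex of $Q$ has at most $w/100\le0.01h$ neighbors in $W$.

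\begin{claim}\label{cl:sides}
No vertex of $G$ has neighbors both in $A$ and in $B$. In particular, $A$ and $B$ are disjoint independent sets, and each vertex of $W$ has degree less than $h$.
\end{claim}

\begin{proof}
For $u\in A$ and $v\in B$, property (iii) gives $\Omega(w^2)$ blue edges between $N_{B_0}(u)$ and $N_{A_0}(v)$. If $u=v$, a path formed by three of them lies in a pentagon. If $u\ne v$ have a common neighbor, then one of them lies in a pentagon. Both are impossible. The degree of a vertex of $W$ is thus at most $0.56h+0.415h+o(w)$.
\end{proof}

Say that two vertices of $W$ are in \emph{conflict} if they have a common neighbor in $A\cup B$ that is joined to at least one of them by a blue edge. In that case, there is no edge between their neighborhoods in $H$. Go through the vertices $v\in W$ with $d_H(v)\ge2$ in non-increasing order of $d_H(v)$, and put $v$ into a set $I$ unless it is in conflict with a vertex already in $I$. Each $v\in W\setminus I$ with $d_H(v)\ge2$ then has a \emph{partner} $v^*\in I$, which is in conflict with $v$ and satisfies $d_H(v^*)\ge d_H(v)$. Set
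\[R=H\cup I,\quad r=|R|,\quad W'=(A\cup B)\setminus I,\quad Q'=Q\setminus I,\quad q=|Q'|.\]

\begin{claim}\label{cl:R}
All edges inside $R$ are red, and so is every edge of $G[W]$ whose ends have distinct neighbors in $H$. A vertex of $W'$ with a blue edge to $R$ has no other neighbor in $R$. A vertex of $Q'$ has at most one blue edge to $H$.
\end{claim}

\begin{proof}
Any two vertices of $H$ have at least $0.08h$ common neighbors in $H$, and each vertex of $R$ has at least two neighbors in $H$. This proves the first sentence. It also shows that a vertex of $H$ is joined to any other vertex of $R$ by a path of length three through $H$. The other statements follow, since no two vertices of $I$ are in conflict.
\end{proof}

The main step is the following count.

\begin{claim}\label{cl:count}
There are integers $x,y_0,t_0,e_0$ with $0\le t_0\le y_0$ and $e_0\le xy_0-t_0$ such that, for $t=t_0+q$ and $m=x+y_0+q$, we have $m\le w+2$ and
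\[b\le e_0+\frac{qw}{50},\qquad e\le\binom{n-m+1}2+e_0+\binom{t+1}2+\frac{qw}{50}.\]
\end{claim}

This claim implies the theorem. Indeed, $b\ge(2/9-o(1))w^2$ by (ii) and (iii), so $xy_0\ge w^2/5$ and $x-1\ge w/50$. With $y=y_0+q$, we get $e_0+qw/50\le xy-t$, and~\eqref{eq:goal} follows. The triple is admissible because $t\le y\le w+2\le n-m+1$.

\begin{proof}[Proof of Claim~\ref{cl:count}]
Call $(z,z')\in R^2$ a \emph{split pair} if $z$ has a neighbor in $B$, $z'$ has a neighbor in $A$, and they have no common neighbor in $H$.

\medskip\noindent\emph{Case 1: there is no split pair.}
Let $Y$ be the set of vertices of $W'$ with a neighbor in $R$. Let $T_0$ consist of the vertices of $Y$ with no blue edge to $R$, and put $t_0=|T_0|$. An edge inside $Y$, together with any two edges from its two ends to $R$, extends to a pentagon. So all edges inside $Y$ are red and lie inside $T_0$.

Form a graph $F$ from $G[W']$ by deleting the edges inside $T_0$ and adding a new vertex adjacent to all of $Y$. It is triangle-free. Let $y_0\ge t_0$ be its independence number, and put $x=|W'|+1-y_0$ and $e_0=e(F)-t_0$. Then $e_0\le xy_0-t_0$ by~\eqref{eq:mantel}, and $n-m+1=r$. The bound on $b$ follows from Claim~\ref{cl:R}.

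The vertices of $I$ have degree less than $h$, so at most $\binom r2-\nee(H)$ edges lie inside $H$ or meet $I$. Put $T=T_0\cup Q'$, and ignore the at most $qw/100$ edges of $G[W]$ that meet $Q'$. By Claim~\ref{cl:sides} and the existence of partners, Lemma~\ref{lem:T} applies. It gives $e(T_0)+e(T,H)\le\binom{t+1}2+\nee(H)$. At most $e_0$ edges remain, and the bound on $e$ follows.

\medskip\noindent\emph{Case 2: there is a split pair $(z,z')$.}
The two vertices are not both in $H$, so by symmetry we may assume $z'\in I$. Let $T_0$ be the set of vertices of $W'$ with a red edge to $H$. By Claim~\ref{cl:R}, they have no blue edge to $R$. By Claims~\ref{cl:sides} and~\ref{cl:R}, they span no blue edge. Put
\[t_A=|T_0\cap A|,\quad t_B=|T_0\cap B|,\quad t_0=t_A+t_B+1,\quad n_A=|A\setminus I|+1,\quad n_B=|B\setminus I|+1.\]
The bound on $b$ holds with
\[e_0:=e(W')-e(T_0)+|W'\setminus T_0|\le n_An_B-t_At_B-t_0.\]
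Let $y_0=\max\{n_A,n_B,t_0\}$ and $x=n_A+n_B-y_0$. If $y_0\in\{n_A,n_B\}$, then $xy_0=n_An_B$. Otherwise $xy_0=n_An_B-(t_0-n_A)(t_0-n_B)\ge n_An_B-t_At_B$. So $e_0\le xy_0-t_0$. In this case $n-m+1=r-1$.

To bound $e$, put $H'=H\setminus\{z\}$, $I'=I\setminus\{z,z'\}$ and $T=T_0\cup Q'$, so that $|T|=t-1$. At most $|H'|$ edges join $\{z,z'\}$ to $H'$. Allowing $h$ edges for each vertex of $I'$, the number of edges that lie inside $H'$, join $H'$ to $\{z,z'\}$, or meet $I'$ is at most
\begin{equation}\label{eq:allow}
\binom{|H'|+1}2-\nee(H')+h|I'|\le\binom{r-1}2-\nee(H').
\end{equation}
A vertex of $W'\setminus T_0$ has at most one neighbor in $H\cup\{z,z'\}$. So at most $e_0$ further edges meet $W'\setminus T_0$ and avoid $Q'$. At most $qw/50$ edges join a vertex of $Q'$ to a vertex of $W\cup\{z\}$. What remains is the pair $zz'$, the edges inside $T_0$, the edges from $T_0$ to $\{z,z'\}$, and the edges from $T$ to $H'$.

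Call $v\in T$ \emph{exceptional} if it has a partner and $d_{H'}(v^*)<d_{H'}(v)$. This is possible only if $z\in H$, the vertex $z$ is adjacent to $v^*$ but not to $v$, and the two degrees differ by one. Set aside one edge from each exceptional vertex to $H'$. Also set aside $zz'$, if it is an edge, and all edges from $T_0$ to $\{z,z'\}$. Lemma~\ref{lem:T}, applied to $H'$ and $T$, bounds the number of the other remaining edges by $\binom t2+\nee(H')$.

If no exceptional vertex of $T_0$ is adjacent to $z'$, then at most $|T|+1=t$ edges were set aside, and we are done. Otherwise, let $v$ be such a vertex. All such vertices lie in $A$, so at most $t+|A|$ edges were set aside. The partner $v^*$ has a neighbor in $B$, so $v^*\notin B$ and $v^*\ne z'$. It is adjacent to $z$, so $v^*\notin A$. Hence $v^*\in Q\cap I'$, and its degree is at most $0.57h$. Thus~\eqref{eq:allow} overcounts by at least $0.43h\ge|A|$, and the bound on $e$ holds again.
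\end{proof}

\section{Exact result for longer odd cycles}\label{sec:long}

In this section $k\ge3$. We show that the block containing the near-clique has no blue edge, and then contract this block.

\subsection{Blue edges on long paths}

For a non-empty vertex set $Z$, a \emph{$Z$-path} is a path with two distinct ends in $Z$ and no inner vertex in $Z$. Let $L(Z)$ be the least length of a $Z$-path containing a blue edge, with $L(Z)=\infty$ if there is none.

\begin{lem}\label{lem:ear}
Consider a red/blue-colored graph with $n$ vertices and $b$ blue edges, none of which occurs in a $C_\ell$. Let $Z$ be a non-empty vertex set, $m=n-|Z|+1$ and $L=L(Z)$.
\begin{itemize}
\item[(i)] If $L=\infty$, then $b\le f(m)$.
\item[(ii)] If $5\le L<\infty$, then $b\le f(m-L)+3m$ and $b\le f(m-L+2k-1)+L-2k$.
\item[(iii)] If $2k\le L<\infty$, then $b\le f(m-1)$. If equality holds, then every edge not inside $Z$ is blue.
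\end{itemize}
\end{lem}

\begin{proof}
For (i), identify the vertices of $Z$ in the blue graph; this creates no new cycle.

For (ii), let $P=u_0\dots u_L$ be a $Z$-path containing a blue edge, and let $\Gamma$ be the union of $P$ and the blue graph. We work in $\Gamma$ and prove both bounds for $e(\Gamma)$. The graph $\Gamma$ is $C_\ell$-free, and the vertices of $Z$ are at pairwise distance at least $L$ in it. So $P$ is a shortest path, and $Z\cup V(P)$ spans only the edges of $P$. For each of the $m-L$ other vertices $v$, let $a(v)$ be the number of its neighbors in $Z\cup V(P)$. If $v$ has a neighbor in $Z\setminus V(P)$, then $a(v)=1$, because $2+\lfloor L/2\rfloor<L$. Otherwise, these neighbors lie among three consecutive vertices of $P$. Thus $a(v)\le3$, which gives the first bound.

For the second bound, we show that every set $X$ of $j$ vertices outside $Z\cup V(P)$ satisfies
\begin{equation}\label{eq:X}
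e(X)+\sum_{v\in X}a(v)\le f(j+2k-1)-2k.
\end{equation}
Let $X$ be a minimal counterexample; it is non-empty. If $j\ge2k+1$, then minimality and~\eqref{eq:f} give $d_X(v)+a(v)\ge j/2+k$ for all $v\in X$. By Bondy's theorem, this leaves only the case
\begin{equation}\label{eq:bip}
k=3,\qquad\Gamma[X]=K_{j/2,j/2},\qquad a(v)=3\text{ for all }v\in X.
\end{equation}
If $j\le2k$, then the failure of~\eqref{eq:X} means that
\begin{equation}\label{eq:small}
\sum_{v\in X}a(v)-\nee(X)>2k^2-3k.
\end{equation}
So either $k=4$ and $j\in\{7,8\}$, or $k=3$ and $j\in\{4,5,6\}$.

Let $k=4$. Then $\nee(X)$ and the number of vertices with $a(v)<3$ are both at most $3j-21$. So $\Gamma[X]$ has a Hamilton cycle with two consecutive vertices $v,v'$ such that $a(v)=a(v')=3$. As $P$ is a shortest path, $v$ and $v'$ have two consecutive common neighbors on $P$. Inserting one or both of them gives a $C_9$, a contradiction.

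Let $k=3$. For $v,v'\in X$, let $\Delta$ be the set of differences $i-i'$ such that $vu_i$ and $v'u_{i'}$ are edges. If a path of length $p$ in $X$ joins $v$ and $v'$, then each $d\in\Delta$ has $|d|\le p+2$ because $P$ is shortest, and $|d|\ne5-p$ because there is no $C_7$. This has two consequences for paths in $X$.
\begin{itemize}
\item[(A)] If $a(v)=3$ and $a(v')\ge2$, then no path of length three joins $v$ and $v'$. Indeed, $\Delta$ would contain four consecutive integers from $[-5,5]$, and hence $2$ or $-2$.
\item[(B)] If $a(v),a(v')\ge2$, then $v$ and $v'$ are not joined by paths of all the lengths $2,3,4$. Indeed, this would give $\Delta\subseteq\{-4,0,4\}$, whereas $|\Delta|\ge3$ and $\max\Delta-\min\Delta\le4$.
\end{itemize}
Statement (A) excludes~\eqref{eq:bip}. If $j=4$, then by~\eqref{eq:small} at least $2+\nee(X)$ vertices have $a(v)=3$. In each of the cases $\nee(X)=0,1,2$, two of them are the ends of a Hamilton path of $\Gamma[X]$, contrary to (A).

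Let $j\in\{5,6\}$. By minimality, $d_X(v)+a(v)\ge j$, so each $v\in X$ has at most $a(v)-1$ non-neighbors in $X$. By~\eqref{eq:small}, at least two vertices have $a(v)\ge2$. If the non-edges of $X$ form a matching, then any two vertices are joined by paths of lengths $2$, $3$ and $4$, contrary to (B). So some $v$ has two non-neighbors $v',v''$, and then $a(v)=3$ and $a(v')\ge2$. If $v'v''$ is an edge, then $v''$ has a neighbor $y\in N_X(v)$, and the path $vyv''v'$ contradicts (A). Otherwise $v'$ is adjacent to all of $N_X(v)$. Take distinct $y,y'\in N_X(v)$. If they are adjacent, then $vyy'v'$ contradicts (A). If not, then $a(y')\ge2$, and $vyv'y'$ contradicts (A). This proves~\eqref{eq:X} and (ii).

For (iii), since $f$ is strictly increasing, the above gives $b\le e(\Gamma)\le f(m-1)$. If $b=f(m-1)$, then $P$ is entirely blue. Suppose that some red edge is not inside $Z$, and add it to $\Gamma$. Every cycle and every $Z$-path of the new graph contains a blue edge. So the new graph is $C_\ell$-free, and its shortest $Z$-path has length $L$. Applying the bound with all its edges regarded as blue gives $b+1\le f(m-1)$, a contradiction.
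\end{proof}

\subsection{Proof of Theorem~\ref{thm:long}}

We return to the sequence of extremal graphs $G$. Let $H$ be the near-clique from Proposition~\ref{prop:long}.

\begin{claim}\label{cl:block}
$G$ has a block with at least $n-s-o(n)$ vertices and no blue edge.
\end{claim}

If $G[Z]$ is $2$-connected, then every edge of the block containing $Z$ lies on a $Z$-path. So it suffices to find such a set of size at least $n-s-o(n)$ with $L(Z)=\infty$.

\begin{proof}[Proof in cases (b) and (c)]
Suppose that $Z$ consists of a near-clique of size $n-s+o(n)$ and of $o(n)$ further vertices, each with at least $n/100$ neighbors in the near-clique. Then any two vertices of $Z$ are joined inside $Z$ by paths of all lengths from $3$ to $|Z|-1$. Paths of length at most $n/4$ are found greedily. For a longer path, first cover the further vertices by initial and final segments of length $o(n)$, and then connect the segments using Ore's theorem in a subset of the near-clique of the right size.

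If moreover $|Z|\ge\ell$, then $L=L(Z)\ge\ell-2=\Omega(n)$. If $L$ were finite, Lemma~\ref{lem:ear}(ii) with $m=s+o(n)$ would give $b\le f(m-L)+3m\le f(s)-\Omega(n^2)$, contrary to~\eqref{eq:s}. So it is enough to find such a set $Z$ with $|Z|\ge\ell$. In case (b), take $Z=H$.

In case (c), take two disjoint near-cliques $H_1,H_2$ of size $n/2+o(n)$. Let $Z_i$ be the set of vertices with at least $n/100$ neighbors in $H_i$. We are done unless $|Z_1|,|Z_2|\le2k$, so assume this. If $G[Z_1\cup Z_2]$ has two disjoint paths from $Z_1$ to $Z_2$, we may take them of length at most one. They extend greedily to a $C_\ell$ through any edge of $G[H_1]$ or $G[H_2]$ disjoint from them. Then $b=o(n^2)$, contrary to~\eqref{eq:s}.

Hence, by Menger's theorem, a single vertex meets all such paths. So $|Z_1\cap Z_2|\le1$. If $|Z_1\cap Z_2|=1$, then every edge of $G[Z_1\cup Z_2]$ lies inside $Z_1$ or $Z_2$; otherwise all but at most $n/10$ of them do. The vertices outside $Z_1\cup Z_2$ have degree at most $n/10$. With $j=n+1-|Z_1|-|Z_2|$, we obtain from~\eqref{eq:top} that
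\[e\le f(|Z_1|)+f(|Z_2|)+jn/10\le f(n-j)+jn/10\le f(n),\]
a contradiction.
\end{proof}

\begin{proof}[Proof in case (a)]
Let $\eps\to0$ so slowly that each vertex of $H$ misses $o(\eps n)$ vertices of $H$, and $\eps n\to\infty$. Let $R\supseteq H$ be the set of vertices with at least $\eps n$ neighbors in $H$. Put $r=|R|$, $W=V(G)\setminus R$ and $m=n-r+1$. Any two vertices of $R$ are joined through $H$ by paths of all lengths from $3$ to $\ell-1$. So $L(R)\ge2k-1$. Suppose for a contradiction that $L(R)$ is finite.

Lemma~\ref{lem:ear}(ii) gives $f(s)\le b<f(m)$. So $m=s+1+i$ for some $i\ge0$. Since $|H|=n-s+o(n)$, both $i$ and $|R\setminus H|$ are $o(n)$, and $s\le r/2+o(n)$. Let $Y$ and $U$ be the sets of vertices of $W$ with at least one and at least two neighbors in $R$, respectively. Each vertex of $W$ has $o(n)$ neighbors in $R$. Since $e>g(s+1)\ge f(s+1)+\binom r2+ir$, we get
\begin{equation}\label{eq:main}
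ir+\nee(R)<e(W)+|Y|+o(n)|U|-f(s+1).
\end{equation}
We estimate $|U|$, $|Y|$ and $e(W)$ in turn.

Every $(R\cup U)$-path extends to an $R$-path by at most two edges, so $L(R\cup U)\ge2k-3$. If $k\ge4$, Lemma~\ref{lem:ear} gives $b\le f(m-|U|+2)$. If $k=3$, then $R\cup U$ spans no blue edge, and each of the $j=m-1-|U|$ other vertices sends at most one blue edge to it. So $b\le f(j)+j\le f(j+3)$ by~\eqref{eq:f}, which is the same bound. As $b\ge f(s)$, we conclude that $|U|\le i+3$.

Since $L(R)>3$, the ends of a blue edge inside $Y$ have the same unique neighbor in $R$. So each component of the blue graph on $Y$ lies in the neighborhood of one vertex, and has no path on $\ell-1$ vertices. Hence $b(Y)\le\ell n=o(n^2)$. Similarly, each vertex lies in at most $\ell n$ blue triangles. By the removal lemma, the blue graph on $W$ has a triangle-free subgraph with $|W|^2/4-o(n^2)$ edges in which $Y$ is independent. By~\eqref{eq:mantel}, $|Y|\le s/2+o(n)$.

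Finally, $|W|=s+i$ and $b(W)\ge f(s)-|Y|$. Lemma~\ref{lem:nonedges} gives $e(W)\le2f(s+i)-f(s)+|Y|$. All increments of $f$ between $s$ and $s+i+1$ are $s/2+o(n)$, because $k=o(n)$. So~\eqref{eq:main} yields
\[ir+\nee(R)<(2i-1)\frac s2+s+(i+3)o(n)\le(2i+1)\frac r4+(i+3)o(n).\]
Therefore $i=0$ and $\nee(R)<r-2$. Any two vertices of $R$ then have a common neighbor in $R$, so $L(R)\ge2k$. Since $b\ge f(s)=f(m-1)$, Lemma~\ref{lem:ear}(iii) shows that $b=f(s)$ and that every edge not inside $R$ is blue. But then $e\le\binom r2+f(s)<g(s+1)$, contrary to~\eqref{eq:s}.
\end{proof}

Let $K$ be the vertex set of the block from Claim~\ref{cl:block}. Let $F$ be obtained from $G$ by contracting $K$, and put $m=n-|K|+1\le s+o(n)$. The edges and cycles of $F$ are exactly those of the other blocks of $G$. So $f(s)\le b=b(F)\le f(m)$, and $m\ge s$.

Suppose that $m\ge s+1$. If $F$ is $C_\ell$-free, then $e\le g(m)$, contrary to~\eqref{eq:s}. Otherwise Lemma~\ref{lem:nonedges} gives
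\[e+f(s)\le\binom m2+\binom{|K|}2.\]
In case (c), the right-hand side is $n^2/4+o(n^2)$ while $f(s)=\Omega(n^2)$, which is impossible. In cases (a) and (b), both $m$ and $|K|$ are at least $s+1$, and their sum is $n+1$. By convexity, the right-hand side is at most
\[\binom{s+1}2+\binom{n-s}2\le f(s)+f(s+1)+\binom{n-s}2=f(s)+g(s+1).\]
This contradicts~\eqref{eq:s} again.

Hence $m=s$ and $b=f(s)$. Moreover, $F$ has no red edge, since one red edge together with the blue edges would form a $C_\ell$-free graph with $s$ vertices and $f(s)+1$ edges. So the red edges of $G$ are exactly the edges of the block $G[K]$, which has $n-s+1$ vertices. This proves Theorem~\ref{thm:long}.\qed

\section{Concluding remarks}\label{sec:remarks}

The intermediate values of $t$ in Theorem~\ref{thm:five} are necessary. Let $p$ be a large constant, let $n$ be large, and put $e=\binom{n-2p+1}2+p^2+1$. The triple $(p,p,2)$ gives $p^2-2$ edges in no pentagon, whereas triples with $t\in\{0,y\}$ give only $xy-t\le p^2-p$.

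We have not determined the minimum for pentagons when $e>\binom n2-c_0n$. The formula of Theorem~\ref{thm:five} fails in part of this range, as Construction~\ref{con:block} with $s=4$ shows, and further sporadic graphs appear. For example, delete an edge $uv$ from $K_{n-5}$, and add two new triangles that share a vertex. Join $u$ to the other two vertices of one triangle, and $v$ to those of the second. This graph has $\binom{n-5}2+9$ edges, and ten of them lie in no pentagon. For this number of edges and large $n$, Constructions~\ref{con:block} and~\ref{con:five} give only nine.

Because of the regularity lemma, our proof gives no reasonable value of $n_0$. It would be interesting to know whether Theorem~\ref{thm:long} holds for all $n\ge4k-2$. For $n<4k-2$, one can ask the same question for $e>\ex(n,C_{2k+1})$, but the formula then has exceptions. For instance, $K_{2k}$ with an additional vertex of degree two has an edge in no $C_{2k+1}$, although the formula predicts none.

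\end{document}
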